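\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{que}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Saturable pro-$p$ groups beyond small dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-S\'anchez and Klopsch proved that torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$ are saturable. For odd $p$ we show that it suffices for the conjugacy classes to have dimension less than $p-1$. Among groups with semisimple Lie algebra, this bound is optimal for each Lie algebra individually.

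The proof rests on a criterion valid in all dimensions: a $p$-adic analytic pro-$p$ group $G$ embeds into a saturable group if and only if no non-trivial normal subgroup $K$ satisfies $K^p\subseteq[K,_{p-1}G]$. We also determine the non-saturable torsion-free groups of dimension $p$, and the saturable just-infinite groups all of whose open subgroups are saturable.
\end{abstract}

\maketitle

\section{Introduction}

Lazard~\cite{La} showed that a saturable pro-$p$ group is the same thing as a saturable $\Z_p$-Lie lattice, the group law being given by the Hausdorff series. To use this correspondence for a given group, rather than for some open subgroup, one has to recognise saturability. Gonz\'alez-S\'anchez~\cite{GS} reduced this task to the construction of a potent filtration. On this basis Gonz\'alez-S\'anchez and Klopsch~\cite[Theorem~A]{GK} proved that torsion-free $p$-adic analytic pro-$p$ groups of dimension less than $p$ are saturable, and they found a counterexample in dimension $p$.

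Other work treats particular subgroups of reductive groups. Totaro~\cite{To} constructed $p$-valuations on pro-$p$ subgroups of semisimple groups for large $p$. Lahiri and Sorensen~\cite{LS} proved saturability for pro-$p$ Iwahori subgroups of split groups, again for large $p$, and Perdue~\cite{Pe} recently extended this to Moy--Prasad subgroups. The groups in the present paper are arbitrary, and $p$ is any odd prime.

The conjugacy class of an element $g$ in a $p$-adic analytic group $G$ has dimension $\dim G-\dim C_G(g)$. We call the maximum of these numbers the \emph{breadth} $b(G)$, and we prove

\begin{thmABC}\label{A}
Let $G$ be a torsion-free $p$-adic analytic pro-$p$ group with $b(G)<p-1$. Then $G$ and all its closed subgroups are saturable, and $\gamma_{b(G)+2}(G)\subseteq\gamma_2(G)^p$.
\end{thmABC}

An element of infinite order has a centraliser of positive dimension, so $\dim G<p$ implies $b(G)<p-1$. Thus Theorem~\ref{A} contains the positive part of \cite[Theorem~A]{GK}, while placing no bound on $\dim G$. It also sharpens the inclusion $\gamma_p(G)\subseteq\Phi(G)^p$ obtained there. The non-saturable group in \cite[Example~4.2]{GK} has breadth $p-1$.

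\subsection{A criterion in all dimensions}

Theorem~\ref{A} comes from a necessary and sufficient condition. A pro-$p$ group is \emph{$p$-valuable} if it is isomorphic to a closed subgroup of a saturable group; by \cite[III~(3.3)]{La} this agrees with Lazard's terminology.

\begin{thmABC}\label{B}
Let $G$ be a $p$-adic analytic pro-$p$ group. Let $L$ be the Lie lattice of an open normal uniform subgroup, and let $I$ be the augmentation ideal of $\Z_p[G]$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is $p$-valuable.
\item[(b)] No closed normal subgroup $K\ne1$ satisfies $K^p\subseteq[K,_{p-1}G]$.
\item[(c)] $G$ is torsion-free and $I^{k(p-1)}L\subseteq p^{k+1}L$ for some $k\in\N$.
\end{enumerate}
The group $G$ is saturable if and only if these conditions hold and every element of $\gamma_p(G)$ is a $p$th power in $G$.
\end{thmABC}

In particular, whether a torsion-free group is $p$-valuable depends only on its adjoint representation.

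\subsection{Semisimple Lie algebras}

In the semisimple case Theorem~\ref{A} has a converse.

\begin{thmABC}\label{C}
Let $\cL$ be a semisimple $\Q_p$-Lie algebra of dimension $d$ whose Cartan subalgebras have dimension $\ell$.
\begin{enumerate}
\item All torsion-free $p$-adic analytic pro-$p$ groups with Lie algebra $\cL$ are saturable if and only if $d-\ell<p-1$.
\item Let $G$ be a saturable group with Lie algebra $\cL$. All open subgroups of $G$ are saturable if and only if $d-\ell<p-1$ or $p=d=3$.
\end{enumerate}
\end{thmABC}

A saturable just-infinite group is either $\Z_p$ or has simple Lie algebra \cite[Propositions~F and~6.1]{GK}. Hence part (2) settles \cite[Question~1.2]{GK}, which asks whether all open subgroups of such a group are saturable. That question was posed in particular for the Sylow pro-$p$ subgroups of $\SL_n(\cO_F)$, where $F/\Q_p$ has ramification index $e$ and $ne\le p-2$. Here the answer is positive exactly when $n(n-1)[F:\Q_p]\le p-2$. For instance, it is negative for $\SL_3(\Z_5)$.

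\subsection{The borderline dimension}

Questions~1.3 and~1.4 of \cite{GK} ask for the non-saturable groups and Lie lattices of dimension $p$, and for a correspondence between the two.

For an Eisenstein polynomial $f\in\Z_p[T]$ of degree $p-1$, put $\cO_f=\Z_p[T]/(f)$. Let $G(f)=\Z_p\ltimes\cO_f$ be the group in which a generator of $\Z_p$ acts as $1+T$. Let $L(f)=\Z_p\ltimes\cO_f$ be the Lie lattice in which a generator acts as $T$. The example in \cite{GK} is $G(T^{p-1}-p)$.

There is a second family. Fix a primitive $p$th root of unity $\zeta$ and a non-square $\rho\in\Z_p^*$, and put $\cO=\Z_p[\zeta]$. For $j\in\N_0$ and $\eta\in\{1,\rho\}$ define
$$
\beta(u,v)=-p^{-1}\Tr_{\Q_p(\zeta)/\Q_p}\bigl(\eta(\zeta-\zeta^{-1})^{2j+1}u\bar v\bigr)\qquad(u,v\in\cO),
$$
where $\bar\zeta=\zeta^{-1}$. Let $N_\beta$ be the Heisenberg group $\cO\times\Z_p$ with product $(u,a)(v,b)=(u+v,a+b+\frac12\beta(u,v))$. Let $H(j,\eta)=\langle g\rangle N_\beta$ be its extension of degree $p$ given by $(u,a)^g=(\zeta u,a)$ and $g^p=(0,1)$.

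\begin{thmABC}\label{D}
Up to isomorphism, the non-saturable torsion-free $p$-adic analytic pro-$p$ groups of dimension $p$ are
\begin{enumerate}
\item the groups $G(f)$;
\item the groups $H(j,\eta)$ with $(j,\eta)\ne(0,1)$;
\item for $p=3$, the torsion-free open pro-$3$ subgroups of $\SL_1(B)$ that contain an element of reduced trace $\not\equiv2\pmod 9$, where $B$ is either of the two quaternion algebras over $\Q_3$.
\end{enumerate}
One has $G(f)\cong G(f')$ if and only if $f'$ is the characteristic polynomial of $(1+T)^a-1$ on $\cO_f$ for some $a\in\Z_p^*$. There are no other isomorphisms among the groups in \textup{(1)} and \textup{(2)}.
\end{thmABC}

\begin{thmABC}\label{E}
\begin{enumerate}
\item A residually nilpotent $\Z_p$-Lie lattice $L$ of dimension $p$ is non-saturable if and only if either $L\cong L(f)$ for some $f$, or $p=3$, the algebra $\Q_3\otimes L$ is simple and the Killing form of $L$ is non-zero modulo $9$.
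\item The logarithm induces a bijection between the isomorphism classes of the groups $G(f)$ and of the lattices $L(f)$, subject on both sides to $f(0)\not\equiv p\pmod{p^2}$. It preserves the associated $\Q_p$-Lie algebra.
\item No bijection between the isomorphism classes of all torsion-free $p$-adic analytic pro-$p$ groups and of all residually nilpotent Lie lattices of dimension $p$ preserves the associated $\Q_p$-Lie algebra.
\end{enumerate}
\end{thmABC}

\subsection{Open questions}

We do not treat $p=2$, and we do not sort the groups in Theorem~\ref{D}~(3) into isomorphism classes. Moreover, the groups $\Z_p\ltimes\Z_p^n$ with non-trivial scalar action have breadth $n$, although all their closed subgroups are uniform. This suggests

\begin{que}
What takes the place of the invariant $d-\ell$ in Theorem~\ref{C}~(2) if $\cL$ is not semisimple?
\end{que}

\smallskip\noindent
\textit{Organisation.} Section~\ref{s2} collects known facts. Theorems~\ref{B}, \ref{A} and \ref{C} are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5} respectively. Section~\ref{s6} contains the proofs of Theorems~\ref{D} and~\ref{E}.

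\smallskip\noindent
\textit{Notation.} Subgroups are closed and generation is topological. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Further, $[K,_nG]$ is the left-normed commutator of $K$ with $n$ copies of $G$, and $K^p$ is generated by the $p$th powers in $K$. The valuation $v_p$ satisfies $v_p(p)=1$. Results of \cite{GK} are numbered as in the arXiv version.

\section{Potent filtrations and the adjoint action}\label{s2}

A \emph{potent filtration} of a pro-$p$ group $S$ is a descending series of normal subgroups $S=S_1\supseteq S_2\supseteq\cdots$ with trivial intersection such that $[S_i,S]\subseteq S_{i+1}$ and $[S_i,_{p-1}S]\subseteq S_{i+1}^p$. The definition for Lie lattices is analogous. By \cite{GS}, a finitely generated torsion-free pro-$p$ group, or a $\Z_p$-Lie lattice, is saturable if and only if it has a potent filtration.

We need the following facts; see \cite{FGJ}, \cite[III~(3.1)]{La} and \cite[Lemma~2.1, Propositions~3.2 and~D]{GK}.

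\begin{lem}\label{known}
Let $S$ be a saturable group, and let $N$ be $\gamma_2(S)$ or a term of a potent filtration of $S$.
\begin{enumerate}
\item The map $x\mapsto x^p$ is injective on $S$, and it maps $N$ onto $N^p$.
\item $[S^p,S]=\gamma_2(S)^p$ and $|S:S^p|=p^{\dim S}$.
\item A subgroup $C$ of $S$ is saturable if $x^p\in C$ implies $x\in C$ for all $x\in S$.
\item Every subgroup of $S$ of dimension $p$ is saturable.
\end{enumerate}
\end{lem}

We write $\exp\Lambda$ for the group defined by the Hausdorff series on a saturable Lie lattice $\Lambda$. In this group $y\mapsto xyx^{-1}$ is the map $\exp(\ad x)$. If $[M,M]\subseteq p^aM$ with $a\ge1$, then $\exp M$ is uniform, and the usual estimate for the Hausdorff coefficients gives
\begin{equation}\label{additive}
\exp M/\exp(p^aM)=(M/p^aM,+).
\end{equation}

For a $p$-adic analytic pro-$p$ group $G$ we fix an open normal uniform subgroup $U=\exp L$ and put $\cL=\Q_p\otimes L$; see \cite{DDMS}. The map $\log\colon U\to L$ extends to $G$ by $\log g=p^{-n}\log(g^{p^n})$ for large $n$. Its image is bounded, and $\log g=0$ exactly when $g$ has finite order.

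Conjugation $u\mapsto gug^{-1}$ induces an automorphism $\Ad(g)$ of $\cL$, whose fixed space is the Lie algebra of $C_G(g)$. Thus $b(G)$ is the largest rank of the maps $\Ad(g)-1$. Every $G$-invariant subspace of $\cL$ is an ideal.

A \emph{$G$-lattice} is a finitely generated $G$-invariant $\Z_p$-submodule $M$ of a subquotient of $\cL$; it need not have full rank. Since $G$ is a pro-$p$ group, $IM=M$ implies $M=0$.

\section{Embeddings into saturable groups}\label{s3}

A \emph{valuation} on a finite-dimensional $\Q_p$-space is a function $w=-\log_p\|\cdot\|$, where $\|\cdot\|$ is an ultrametric norm. For an endomorphism $a$ we put $w(a)=\inf_{x\ne0}(w(ax)-w(x))$.

The first lemma is an ultrametric form of results of Rota--Strang and Berger--Wang on the joint spectral radius; cf.~\cite{Br}. We include a proof.

\begin{lem}\label{radius}
Let $L$ be a full lattice in a finite-dimensional $\Q_p$-space $V$. Let $R\subseteq\End(L)$ be a unital $\Z_p$-subalgebra and $I$ an ideal of $R$. The following are equivalent.
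\begin{enumerate}
\item[(i)] No finitely generated $R$-submodule $M\ne0$ of $V$ satisfies $pM\subseteq I^{p-1}M$.
\item[(ii)] $I^{k(p-1)}L\subseteq p^{k+1}L$ for some $k\in\N$.
\item[(iii)] There are a valuation $w$ on $V$ and $r>1/(p-1)$ such that $w(a)\ge r$ for all $a\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (i). Put $J=p^{-1}I^{p-1}$ and $\cJ=\sum_{k\ge1}J^k$. We first show that every $a\in\cJ$ is topologically nilpotent. Otherwise some $a\in J+\dots+J^k$ has eigenvalues of absolute value at least $1$. Their generalised eigenspaces add up to a subspace defined over $\Q_p$, on which $a^{-1}$ stabilises a lattice $\Lambda\ne0$. Then $M_0=R\Lambda$ satisfies $M_0\subseteq(J+\dots+J^k)M_0$. Hence $M=M_0+JM_0+\dots+J^{k-1}M_0$ satisfies $M\subseteq JM$, contrary to (i).

Next we show that $J^n\to0$ in $\End(V)$, which gives (ii). Suppose first that $V$ is simple over $A=\Q_pR$. Then $A$ is a simple algebra, so $J$ is zero or spans $A$. The trace form is non-degenerate on $A$, and it takes integral values on $\cJ\times J$. Hence $\cJ$ is a finitely generated $\Z_p$-module. The finite nil ring $\cJ/p\cJ$ is nilpotent, and so $J^n\to0$.

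In general, take a basis adapted to a composition series of $V$. For large $k$ the diagonal blocks of all elements of $J^k$ are divisible by $p$. Since $J^k$ is finitely generated, we can rescale the basis block by block so that the other blocks are divisible by $p$ as well. Again $J^n\to0$.

Assume (ii). Let $v$ be the valuation defined by $L$, and put $r=(k+1)/(k(p-1))$. Then $v(ax)\ge v(x)+nr-(k+1)$ for $a\in I^n$. Therefore
$$
w(x)=\inf\{v(ax)-nr\mid n\ge0,\ a\in I^n\},\qquad\text{where } I^0=R,
$$
is a valuation as required in (iii).

Finally, assume (iii). If $m$ is the minimum of $w$ on $M\ne0$, then $w$ takes the value $m+1$ on $pM$, but only larger values on $I^{p-1}M$. This gives (i).
\end{proof}

\begin{lem}\label{hull}
Let $w$ be a valuation on a $\Q_p$-Lie algebra $\cL$, and let $r>1/(p-1)$. Let $X\subseteq\cL$ be bounded, with $w(\ad x)\ge r$ for all $x\in X$. Then $X$ lies in a saturable Lie lattice of full rank in $\cL$.
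\end{lem}

\begin{proof}
Choose $c$ with $w(x)+c\ge r$ on $X$, and consider the valuation $\omega(x)=\min\{w(\ad x),w(x)+c\}$. We have
$$
w(\ad[x,y])\ge w(\ad x)+w(\ad y),\qquad w([x,y])\ge w(\ad x)+w(y),
$$
so $\omega([x,y])\ge\omega(x)+\omega(y)$. Put $\varepsilon=\min\{r,(p-1)r-1\}>0$. The lattices $\Lambda_i=\{x\mid\omega(x)\ge r+(i-1)\varepsilon\}$ form a potent filtration of $\Lambda_1\supseteq X$.
\end{proof}

\begin{pro}\label{embed}
Let $G$ be a $p$-adic analytic pro-$p$ group such that no $G$-lattice $0\ne M\subseteq\cL$ satisfies $pM\subseteq I^{p-1}M$. Then $\log$ is a continuous homomorphism from $G$ onto an open subgroup of a saturable group. Moreover, all eigenvalues $\lambda$ of all $\Ad(g)$ satisfy $v_p(\lambda-1)>1/(p-1)$.
\end{pro}

\begin{proof}
Lemma~\ref{radius} provides $w$ and $r>1/(p-1)$ with $w(\Ad(g)-1)\ge r$ for all $g\in G$. This gives the assertion on eigenvalues. It also shows that the series $\log\Ad(g)$ converges, has valuation at least $r$, and has exponential $\Ad(g)$. Passing to a power of $g$ that lies deep in $U$, we see that $\log\Ad(g)=\ad(\log g)$.

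By Lemma~\ref{hull}, the set $\log G$ lies in a saturable lattice $\Lambda\subseteq\cL$. Put $S=\exp\Lambda$. The map $\varphi=\log\colon G\to S$ commutes with powers and satisfies $\Ad(\varphi(g))=\Ad(g)$. It is a homomorphism on $U$, because both products are given by the Hausdorff series.

Consider the groups
$$
E=\{(g,s)\in G\times S\mid\Ad(g)=\Ad(s)\},\qquad D=\{(u,\varphi(u))\mid u\in U\}.
$$
Then $D$ is normal in $E$. The kernel $Z=1\times Z(S)$ of the projection $E\to G$ is central, and $DZ$ has finite index in $E$. By Schur's theorem $E/D$ has finite derived group. Hence its elements of finite order form a subgroup $T/D$.

Each $(g,\varphi(g))$ has a power in $D$, so it lies in $T$. On the other hand, $T\cap Z=1$, since $D\cap Z=1$ and $Z$ is torsion-free. Thus the subgroup $T$ is the graph of $\varphi$, and $\varphi$ is a homomorphism. It is continuous with open image, because its restriction to $U$ has these properties.
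\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume (a), say $G\le S$ where $S$ has a potent filtration $(S_i)$. Suppose that $K^p\subseteq[K,_{p-1}G]$. If $K\subseteq S_i$, then $K^p\subseteq S_{i+1}^p$, and so $K\subseteq S_{i+1}$ by Lemma~\ref{known}~(1). Hence $K=1$, and (b) holds.

Assume (b), and suppose that a $G$-lattice $0\ne M\subseteq\cL$ satisfies $pM\subseteq I^{p-1}M$. As $\Q_pM$ is an ideal, we may scale $M$ so that $M\subseteq L$ and $[M,M]\subseteq p^2M$. Then $K=\exp M$ is normal in $G$, and \eqref{additive} gives $K^p\subseteq[K,_{p-1}G]K^{p^2}$. Since $K^{p^2}=\Phi(K^p)$, the modular law yields $K^p\subseteq[K,_{p-1}G]$, a contradiction.

Hence Lemma~\ref{radius} gives the inclusion in (c), and Proposition~\ref{embed} applies. The torsion elements of $G$ form the kernel of $\log$, which is finite because it meets $U$ trivially. If this kernel were non-trivial, it would contain a central subgroup $K$ of order $p$, contrary to (b). So (c) holds. By Lemma~\ref{radius} and Proposition~\ref{embed}, (c) implies (a).

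If $G$ is saturable, then $\gamma_p(G)\subseteq G^p$ consists of $p$th powers. Conversely, suppose that $G\le S$ as above and that $\gamma_p(G)$ consists of $p$th powers of elements of $G$. Put $G_i=G\cap S_i$. Every element of $[G_i,_{p-1}G]$ has the form $x^p$ with $x\in G$, and it lies in $S_{i+1}^p$. Hence $x\in G_{i+1}$, and $(G_i)$ is a potent filtration of $G$.
\end{proof}

\section{Groups with small conjugacy classes}\label{s4}

The next lemma is the covering argument from the class--breadth problem for finite $p$-groups; see Leedham-Green, Neumann and Wiegold~\cite{LNW}.

\begin{lem}\label{cover}
Let $G$ be a pro-$p$ group. Let $A$ be either a pro-$p$ $G$-module or $G$ itself under conjugation, and put $A_i=[A,_iG]$. Suppose that $A_m$ is non-trivial, where $1\le m\le p$. Then some $g\in G$ satisfies $[A_{i-1},g]\not\subseteq A_{i+1}$ for $1\le i\le m$. For such an element, $|A:C_A(g)|\ge p^m$.
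\end{lem}

\begin{proof}
The series $A_0\supset\dots\supset A_{m+1}$ is strictly decreasing. Hence the centralisers $C_G(A_{i-1}/A_{i+1})$, $1\le i\le m$, are proper subgroups. A pro-$p$ group is not the union of $p$ subgroups of index $p$, so we can choose $g$ outside all these centralisers.

The subgroup $B_i=\{a\in A\mid[a,g]\in A_i\}$ contains $A_{i-1}$, whereas $B_{i+1}$ does not. Thus $A=B_1\supsetneq\dots\supsetneq B_{m+1}\supseteq C_A(g)$.
\end{proof}

\begin{pro}\label{breadth}
Let $G$ be a $p$-adic analytic pro-$p$ group with $b=b(G)\le p-1$.
\begin{enumerate}
\item Every $G$-lattice $M$ satisfies $I^{b+1}M\subseteq pIM$.
\item If $G$ is saturable, then $\gamma_{b+2}(G)\subseteq\gamma_2(G)^p$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Put $A=M/pIM$ and let $g\in G$. The module $(g-1)A$ has at most $b$ generators and is killed by $p$. So $|A:C_A(g)|\le p^b$, and Lemma~\ref{cover} gives $I^{b+1}A=0$.

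(2) We use Lemma~\ref{known}. Let $g\in G$ and $C=C_G(g)$. By uniqueness of roots, $x^p\in C$ implies $x\in C$. Hence $C$ is saturable and $C\cap G^p=C^p$, so that
$$
|G:CG^p|=p^{\dim G-\dim C}\le p^b.
$$
The image of $G^p$ in $P=G/\gamma_2(G)^p$ is central. Therefore all centralisers in $P$ have index at most $p^b$, and Lemma~\ref{cover} gives $\gamma_{b+2}(P)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that a $G$-lattice $M$ satisfies $pM\subseteq I^{p-1}M$. Proposition~\ref{breadth}~(1) gives $M\subseteq IM$, so $M=0$. By Proposition~\ref{embed}, $G$ is an open subgroup of a saturable group $S$. Every $s\in S$ has the same centraliser as its powers $s^{p^n}$, and these eventually lie in $G$. Hence $b(S)\le b(G)$.

We now descend from $S$ to $G$ through maximal subgroups, as in the proof of \cite[Proposition~D]{GK}. Let $H_1$ be a maximal subgroup of a saturable group $H\le S$. As $b(H)\le b(S)\le p-2$, Proposition~\ref{breadth}~(2) gives $\gamma_p(H_1)\subseteq\gamma_2(H)^p$. This last group consists of $p$th powers of elements of $\gamma_2(H)\subseteq H_1$. By Theorem~\ref{B}, $H_1$ is saturable.

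By induction $G$ is saturable, and Proposition~\ref{breadth}~(2) gives the stated inclusion. The hypotheses of the theorem pass to closed subgroups.
\end{proof}

\section{Groups with semisimple Lie algebra}\label{s5}

Let $\cL\ne0$, $d$ and $\ell$ be as in Theorem~\ref{C}.

\begin{pro}\label{open}
If $d-\ell\ge p-1$ and $\ell\ge2$, then every uniform group $U=\exp L$ with Lie algebra $\cL$ has a non-saturable open subgroup.
\end{pro}

\begin{proof}
By Zariski density there is $x\in L$ such that $\ad x$ has $d-\ell$ distinct non-zero eigenvalues. Then $\cL=\mathfrak h\oplus[x,\cL]$, where $\mathfrak h=\ker\ad x$ has dimension $\ell$. Put $g=\exp x$ and $\alpha=\Ad(g^{-1})$. The eigenvalues of $\ad x$ have valuation at least $1$. So the eigenvalues of $\alpha$ on $[x,\cL]$ are distinct and different from $1$.

Choose $y=y_0+y_1\in L$, where $y_0\in\mathfrak h\setminus\Q_px$ and $y_1$ is a cyclic vector for $\alpha$ on $[x,\cL]$. The module $W=\Z_p[\alpha]y$ has basis $(\alpha-1)^iy$, $0\le i\le d-\ell$, and $x\notin\Q_pW$. Hence $z=(\alpha-1)^{p-1}y$ lies outside the closed set $pW+\Q_px$. Fix $k\ge2$ such that
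\begin{equation}\label{notin}
z\notin pW+\Q_px+p^{k-1}L.
\end{equation}

The lattice $M=p^kW+p^{2k}L$ is $\alpha$-invariant, and $[M,M]\subseteq pM$. So $H=\langle g\rangle\exp M$ is an open subgroup of $U$. By \eqref{additive}, the element $c=[\exp(p^ky),_{p-1}g]$ of $\gamma_p(H)$ satisfies $\log c\equiv p^kz$ modulo $p^{2k}L$.

Suppose that $c=h^p$, where $h=g^au$ with $a\in\Z_p$ and $u\in\exp M$. Then $h$ and $u$ lie in $\exp(p^{k-1}L)$, and hence so does $g^a$. By \eqref{additive},
$$
\log h\in ax+\log u+p^{2k-2}L\subseteq\Q_px+p^kW+p^{2k-2}L.
$$
Multiplying by $p^{1-k}$, we contradict \eqref{notin}. Thus $c$ is not a $p$th power in $H$, and $H$ is not saturable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $d-\ell<p-1$. Then $p\ge5$, and $\cL$ has fewer than $p$ simple ideals over an algebraic closure. So the component group of the algebraic group $\operatorname{Aut}(\cL)$ has order prime to $p$. Consequently any pro-$p$ group $G$ with Lie algebra $\cL$ acts through the identity component.

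The conjugates of a maximal torus are dense in that component. Hence each of its elements fixes a subspace of dimension at least $\ell$. Thus $b(G)\le d-\ell$, and Theorem~\ref{A} applies if $G$ is torsion-free.

Now suppose that $d-\ell\ge p-1$. If $\ell\ge2$, Proposition~\ref{open} gives both assertions. If $\ell=1$, then $p=d=3$. In this case (2) follows from Lemma~\ref{known}~(4), and (1) follows from Proposition~\ref{three} below.
\end{proof}

\section{Groups and Lie lattices of dimension $p$}\label{s6}

\subsection{Extensions of Heisenberg groups}

Let $\beta\ne0$ be any $\zeta$-invariant alternating $\Z_p$-bilinear form $\cO\times\cO\to\Z_p$, and let $\lambda\colon\cO\to\Z_p$ be linear. Define $H(\beta,\lambda)=\langle g\rangle N_\beta$ by $(u,a)^g=(\zeta u,a+\lambda(u))$ and $g^p=(0,1)$.

\begin{lem}\label{heis}
Up to isomorphism, the torsion-free groups $H(\beta,\lambda)$ are the groups $H(j,\eta)$ with $(j,\eta)\ne(0,1)$. These are pairwise non-isomorphic.
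\end{lem}

\begin{proof}
Put $\theta=p/(1-\zeta)$. Then
$$
\theta=\sum_{i=0}^{p-1}(p-i)\zeta^i=\sum_{i=0}^{p-1}\frac{\zeta^i-1}{\zeta-1}.
$$
For $n=(m,a)$ we therefore have
$$
(gn)^p=g^pn^{g^{p-1}}\cdots n^gn=\bigl(0,\ 1+pa+\lambda(\theta m)+\tfrac12\beta(\theta m,m)\bigr).
$$
If $m\equiv t$ modulo $1-\zeta$ with $t\in\Z$, the last coordinate is congruent modulo $p$ to
$$
q(t)=1+\lambda(\theta)t+\tfrac12\beta(\theta,1)t^2.
$$
Any non-trivial finite subgroup has order $p$ and meets $gN_\beta$. So $H(\beta,\lambda)$ is torsion-free if and only if $q$ has no root modulo $p$.

Assume that this holds. If $\beta(\theta,1)\equiv0$, then necessarily $\lambda(\theta)\equiv0$. Otherwise we replace $g$ by $g\cdot(t_0,0)$ and renormalise the central coordinate. This replaces $q(t)$ by $q(t_0+t)/q(t_0)$, and for suitable $t_0$ the linear term vanishes. So we may assume that $\lambda(\theta)\equiv0\pmod p$.

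Now $\mu(u)=-p^{-1}\lambda(\theta u)$ is integral, and $\lambda(u)=\mu(\zeta u)-\mu(u)$. Passing to the splitting $u\mapsto(u,\mu(u))$, we obtain $\lambda=0$.

By invariance, $\beta(u,v)=\Tr(\delta u\bar v)$, where $\delta=-\bar\delta$ lies in the inverse different $p^{-1}(1-\zeta)\cO$. Thus $\delta=-p^{-1}(\zeta-\zeta^{-1})^{2j+1}\eta\varepsilon^2$ with $j\in\N_0$, $\eta\in\{1,\rho\}$ and a unit $\varepsilon=\bar\varepsilon$. Rescaling $\cO$ by $\varepsilon$, we arrive at $H(j,\eta)$. For this group $q(t)\equiv1$ if $j\ge1$, and $q(t)\equiv1-\eta t^2$ if $j=0$. This proves the first assertion.

Consider an isomorphism $H(j,\eta)\to H(j',\eta')$. It maps $N_\beta$ to $N_{\beta'}$, since these are the kernels of the actions on $\cL/Z(\cL)$. It maps $g$ to $(g'n)^a$ for some $n\in N_{\beta'}$ and $1\le a<p$. On the centre it multiplies by a unit $c$. On $\cO$ it induces $u\mapsto\varepsilon\sigma(u)$, where $\varepsilon$ is a unit and $\sigma$ is the automorphism $\zeta\mapsto\zeta^a$.

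Comparing commutators gives $c\,\sigma(\delta)=\delta'\varepsilon\bar\varepsilon$, whence $j=j'$. If $j\ge1$, then $q\equiv1$, so $c\equiv a\pmod p$. It follows that $a^{2j+2}\eta\equiv\varepsilon^2\eta'$ modulo $1-\zeta$, and $\eta=\eta'$. For $j=0$ there is only one group.
\end{proof}

\subsection{Insoluble groups of dimension $3$}

\begin{pro}\label{three}
Let $p=3$ and let $B$ be a quaternion algebra over $\Q_3$. An open pro-$3$ subgroup $G$ of $\SL_1(B)$ is saturable if and only if $\Trd(g)\equiv2\pmod9$ for all $g\in G$. There are torsion-free open pro-$3$ subgroups which violate this condition.
\end{pro}

\begin{proof}
Let $\Delta$ be the maximal order if $B$ is a division algebra, and the standard Iwahori order otherwise. Let $\mathfrak P$ be its radical, so that $\mathfrak P^2=3\Delta$. Put $P_i=\SL_1(B)\cap(1+\mathfrak P^i)$; the group $P_2$ is uniform. After conjugation, $G\subseteq P_1$.

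For $g\in P_1$ we have $\Trd(g)-2=-\Nrd(g-1)\in3\Z_3$. If this number has valuation $1$, then $g$ has an eigenvalue $\mu$ with $v_3(\mu-1)=1/2$. Then $\Ad(g)$ has the eigenvalue $\mu^2$, and $v_3(\mu^2-1)=1/2$. By Theorem~\ref{B} and Proposition~\ref{embed}, no $3$-valuable open subgroup contains $g$.

Suppose now that all traces in $G$ are $2$ modulo $9$. In the division case, $G\subseteq P_2$. In the split case, $g=\left(\begin{smallmatrix}a&b\\3c&d\end{smallmatrix}\right)\mapsto(b,c)$ is a homomorphism $P_1\to\mathbb F_3^2$, and $\Trd(g)\equiv2+3bc\pmod 9$. So the image of $G$ lies in one of the two axes. This puts $G$ inside a $\mathrm{GL}_2(\Q_3)$-conjugate of the first congruence subgroup of $\SL_2(\Z_3)$, which is uniform. In both cases Lemma~\ref{known}~(4) shows that $G$ is saturable.

Finally, $\Q_3(\sqrt3)$ embeds into $B$, and we may take $g=-2-\sqrt3$ in $P_1$. The elements of $\langle g\rangle P_2$ outside $P_2$ lie in $g^{\pm1}P_2$, and so they have trace $-4$ modulo $9$. Elements of order $3$ have trace $-1$. Hence $\langle g\rangle P_2$ is torsion-free and not saturable.
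\end{proof}

\subsection{The classification of groups}

\begin{proof}[Proof of Theorem~\ref{D}]
In each of the groups $G(f)$ and $H(j,\eta)$, some $\Ad(g)$ has an eigenvalue $\lambda$ with $v_p(\lambda-1)=1/(p-1)$. So these groups are not saturable. The groups in (3) are covered by Proposition~\ref{three}.

The subgroup $\cO_f$ of $G(f)$ consists of the elements with finite order in the abelianisation, so it is characteristic. This gives the isomorphism criterion for the groups $G(f)$. The derived Lie algebra has dimension $0$ or $p-1$ for $G(f)$, and dimension $1$ for $H(j,\eta)$. With Lemma~\ref{heis}, this settles the isomorphism statement.

Now let $G$ be torsion-free, of dimension $p$ and not saturable. By Lemma~\ref{known}~(4) it is not $p$-valuable. So some $G$-lattice $0\ne M\subseteq\cL$ satisfies $pM\subseteq I^{p-1}M$. As $b(G)\le p-1$, Proposition~\ref{breadth}~(1) shows that, after replacing $M$ by $IM$, we have $I^{p-1}M=pM$. Replace $M$ by its image in a simple quotient $V$ of $\Q_pM$. The chain $M\supset IM\supset\dots\supset I^{p-1}M=pM$ is strictly decreasing, so $\dim V\ge p-1$.

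Suppose first that $\dim V=p$. Then $\cL$ is irreducible, and hence abelian or semisimple. If it were abelian, $G$ would act through a finite $p$-group. A central element of order $p$ would then make $\cL$ a $\Q_p(\zeta)$-space, which is impossible as $p-1\nmid p$.

So $\cL$ is semisimple. Its simple ideals are fewer than $p$ and are permuted transitively, so $\cL$ is simple. Having prime dimension, it is absolutely simple. Its dimension is then $\ell(h+1)$, where $h$ is the Coxeter number. Thus $\ell=1$, $p=3$ and $\cL=\mathfrak{sl}_1(B)$. The kernel of $\Ad$ is finite, hence trivial, so $G$ embeds into $B^*/\Q_3^*$. The map $\SL_1(B)\to B^*/\Q_3^*$ has kernel and cokernel of $2$-power order, so $G$ lifts to $\SL_1(B)$. By Proposition~\ref{three}, $G$ is of type (3).

From now on let $\dim V=p-1$. All factors $I^{i-1}M/I^iM$ have order $p$. Lemma~\ref{cover} and the periodicity $I^{p-1}M=pM$ provide $g\in G$ with $(g-1)I^{i-1}M+I^{i+1}M=I^iM$ for all $i\ge1$. Hence $(g-1)M=IM$. So $g-1$ is nilpotent on $M/pM$ and has determinant of valuation $1$. Its characteristic polynomial $f$ on $V$ is therefore Eisenstein.

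Put $z=\log g$ and $V'=(g-1)\cL$. Then $\cL=V'\oplus\Q_pz$, and the two summands are the only proper non-zero $g$-invariant subspaces. One of them must be $G$-invariant, so $V$ is an ideal or a quotient of $\cL$. As $g$ acts irreducibly, $V$ is abelian or semisimple. A semisimple automorphism of a non-zero semisimple Lie algebra has a non-zero fixed vector \cite{BM}. Therefore $V$ is abelian.

\smallskip\noindent
\textit{Case 1: $V'$ is $G$-invariant.} The group $G$ acts on the line $\cL/V'$ through a finite $p$-subgroup of $\Q_p^*$, hence trivially. So for $K=\exp(L\cap V')$, the subgroup $U/K\cong\Z_p$ is open and central in $G/K$. By Schur's theorem there is a normal subgroup $N\supseteq K$ with $N/K$ finite and $G/N\cong\Z_p$.

By Theorem~\ref{A}, $N$ is saturable. Its Lie algebra is abelian, so $N$ is a lattice in $V'$. Write $G=\langle t\rangle\ltimes N$ and $g\in t^aN$. If $p$ divided $a$, then $g$ would act trivially on the $(p-1)$-dimensional space $N/pN$, contradicting $v_p(f(0))=1$. Thus $G=\langle g\rangle\ltimes N$. As $\cO_f$ is a discrete valuation ring, $N\cong\cO_f$ and $G\cong G(f)$.

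\smallskip\noindent
\textit{Case 2: $V'$ is not $G$-invariant.} Then $\Q_pz$ is an ideal with abelian quotient $V$. Since $\ad z$ commutes with $\Ad(g)$, we have $[z,V']\subseteq V'\cap\Q_pz=0$. The algebra $\cL$ is not abelian, for otherwise Maschke's theorem would make $V'$ invariant. Hence $[\cL,\cL]=Z(\cL)=\Q_pz$.

The group $G$ acts on $V$ through a non-trivial finite $p$-group. A central element of order $p$ makes $V$ a line over $\Q_p(\zeta)$, so this finite group has order $p$. Let $N$ be the kernel of the action, so that $G=\langle g\rangle N$. As $N$ acts trivially on $V$, we have $b(N)\le1$. By Theorem~\ref{A}, $N=\exp\Lambda$ for a Lie lattice $\Lambda\subseteq\cL$.

The subgroup $Z=\Lambda\cap\Q_pz$ is central in $G$ and contains $g^p$. In fact $g^p$ generates $Z$: if $g^p=c^p$ with $c\in Z$, then $gc^{-1}$ has order $p$. Finally, $\Lambda/Z\cong\cO$, with conjugation by $g$ acting as $\zeta$. An additive splitting of $\Lambda$ now identifies $G$ with some $H(\beta,\lambda)$, and Lemma~\ref{heis} completes the proof.
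\end{proof}

\subsection{Lie lattices}

\begin{proof}[Proof of Theorem~\ref{E}]
(1) A saturable lattice $L$ has no submodule $M\ne0$ with $pM\subseteq[M,_{p-1}L]$, by the argument for (a)$\Rightarrow$(b) in Theorem~\ref{B}. So the residually nilpotent lattices $L(f)$ are not saturable: take $M=\cO_f$.

In a simple Lie algebra of dimension $3$ with Killing form $\kappa$ one has
\begin{equation}\label{killing}
2[x,[y,z]]=\kappa(x,y)z-\kappa(x,z)y.
\end{equation}
If $p=3$ and $\kappa(x,x)\notin9\Z_3$ for some $x\in L$, then $M=[x,L]$ shows in the same way that $L$ is not saturable.

Conversely, let $L$ be residually nilpotent, of dimension $p$ and not saturable. Let $R\subseteq\End(L)$ be the unital algebra generated by $\ad L$, and let $I$ be the ideal generated by $\ad L$. Since $L/pL$ is nilpotent of dimension $p$, we have $I^{p-1}L\subseteq pL$.

Suppose that the conditions of Lemma~\ref{radius} hold. By Lemma~\ref{hull}, $L$ lies in a lattice with a potent filtration $(\Lambda_i)$. Then $(L\cap\Lambda_i)$ is a potent filtration of $L$, a contradiction.

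So some $M\ne0$ satisfies $M\subseteq JM$, where $J=p^{-1}I^{p-1}$. As $JL\subseteq L$, the ascending chain $J^nM$ stabilises, and we may assume that $I^{p-1}M=pM$. As before, we obtain a composition factor $V$ of $\cL=\Q_p\otimes L$ with $\dim V\ge p-1$.

If $\dim V=p$, then $\cL$ is simple and $p=3$. Moreover $\kappa(L,L)\not\subseteq9\Z_3$, since otherwise \eqref{killing} would give $I^2L\subseteq9L$, which is condition (ii) of Lemma~\ref{radius}.

If $\dim V=p-1$, pass to the image of $M$ in $V$. Choose $x\in L$ outside the $p-1$ proper subgroups $\{x\mid[x,I^{i-1}M]\subseteq I^{i+1}M\}$, $1\le i\le p-1$. As for groups, $\ad x$ has an Eisenstein characteristic polynomial $f$ on $V$, and one of $[x,\cL]$ and $\Q_px$ is an ideal. Clearly $\Q_px$ is not an ideal.

The ideal $[x,\cL]$ is abelian or semisimple, by irreducibility. It is abelian, because the derivations of a semisimple algebra are inner and hence singular. Since $v_p(f(0))=1$, the element $x$ generates $L$ modulo $L\cap[x,\cL]$. Therefore $L\cong L(f)$.

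(2) The groups $G(f)$ are classified by pairs consisting of a totally ramified extension $F/\Q_p$ of degree $p-1$ and a uniformiser $\pi$. These pairs are taken up to field isomorphism and $1+\pi\mapsto(1+\pi)^a$ for $a\in\Z_p^*$. The lattices $L(f)$ are classified by the same pairs, up to field isomorphism and $\pi\mapsto a\pi$.

Let $\mathfrak p=(\pi)$. The residue of $\pi^{p-1}/p\equiv-f(0)/p$ modulo $\mathfrak p$ depends only on $F$. The logarithm maps $1+\mathfrak p^2$ isomorphically onto $\mathfrak p^2$, and
$$
\log(1+\pi)\equiv\pi+\pi^p/p\equiv(1-f(0)/p)\,\pi\pmod{\mathfrak p^2}.
$$
If $f(0)\not\equiv p\pmod{p^2}$, the logarithm is therefore an isomorphism $1+\mathfrak p\to\mathfrak p$, and $\pi\mapsto\log(1+\pi)$ matches the two classifications. The Lie algebra of $G(f)$ is $\Q_p\ltimes F$ with a generator acting as $\log(1+\pi)$, as required.

(3) Up to isomorphism there is only one abelian Lie lattice of dimension $p$. But $\Z_p^p$ and $G(f)$ with $f=((1+T)^p-1)/T$ are non-isomorphic torsion-free groups with abelian Lie algebra.
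\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Borel and G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. (2) \textbf{61} (1955), 389--405.

\bibitem{Br} E. Breuillard, \emph{On the joint spectral radius}, in: Analysis at Large, Springer, 2022.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FGJ} G. A. Fern\'andez-Alcober, J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain, \emph{Omega subgroups of pro-$p$ groups}, Israel J. Math. \textbf{166} (2008), 393--412.

\bibitem{GS} J. Gonz\'alez-S\'anchez, \emph{On $p$-saturable groups}, J. Algebra \textbf{315} (2007), 809--823.

\bibitem{GK} J. Gonz\'alez-S\'anchez and B. Klopsch, \emph{Analytic pro-$p$ groups of small dimensions}, J. Group Theory \textbf{12} (2009), 711--734; arXiv:0806.2968.

\bibitem{LS} A. Lahiri and C. Sorensen, \emph{Rigid vectors in $p$-adic principal series representations}, Israel J. Math. \textbf{259} (2024).

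\bibitem{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965), 389--603.

\bibitem{LNW} C. R. Leedham-Green, P. M. Neumann and J. Wiegold, \emph{The breadth and the class of a finite $p$-group}, J. London Math. Soc. (2) \textbf{1} (1969), 409--420.

\bibitem{Pe} C. Perdue, \emph{On the saturability of $p$-adic Lie groups}, arXiv:2610.13877.

\bibitem{To} B. Totaro, \emph{Euler characteristics for $p$-adic Lie groups}, Publ. Math. IH\'ES \textbf{90} (1999), 169--225.

\end{thebibliography}

\end{document}
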